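\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\Fpot}{\mathsf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
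\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\title[The banana manifold in higher rank]{The higher rank Donaldson-Thomas partition functions of the banana manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan computed the rank one Donaldson-Thomas partition function of the banana manifold in fiber classes. We extend his theorem to sheaves of every rank whose discriminant has degree zero on the Abelian surface fibers. When the restriction of the Chern character to a fiber is primitive, the partition function is an explicit infinite product. Its exponents are the coefficients $c(a,k)$ which occur in rank one. In the imprimitive case we give a finite formula for each invariant in terms of these coefficients and genus zero curve counts. We also compute the invariants of all sheaves supported on fibers.
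\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higher rank Donaldson-Thomas invariants.}

A polarized Calabi-Yau threefold has a Donaldson-Thomas invariant for each Chern character. It is a virtual count of Gieseker semistable sheaves, defined by Thomas \cite{Thomas} when all of them are stable and by Joyce and Song \cite{JS} in general. In rank one it counts curves.

Much less is known in higher rank. Toda proved a DT/PT correspondence and a rationality theorem \cite{TodaHall}. Feyzbakhsh and Thomas showed that rank one determines all ranks \cite{FT}, under a Bogomolov-Gieseker hypothesis which has been removed by Rekuski \cite{Rekuski}. Their procedure gives no closed formula, and it takes as input the rank one invariants in all curve classes. For $K3$ fibrations there are explicit results on certain bundles \cite{Thomas} and on sheaves supported on fibers \cite{GS,GST}.

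The banana manifold is one of the few compact examples with a closed formula in rank one. Bryan \cite{Bryan} found it for all curve classes in the fibers. It was carried over to some rigid threefolds in \cite{BP}. In section classes there are partial unweighted results of Leigh \cite{Leigh} and a genus zero formula of Pietromonaco \cite{Pie}. These are all counts of curves. In this paper we extend Bryan's formula to every rank.

\subsection{The banana manifold and its partition functions.}

Let $S\to\PP^1$ be a generic rational elliptic surface, let $X=\operatorname{Bl}_\Delta(S\times_{\PP^1}S)$, and let $F$ be the fiber class of $\pi:X\to\PP^1$. Every fiber is integral. The smooth fibers are Abelian surfaces, and each of the 12 singular ones contains banana curves $C_1,C_2,C_3$. Put $\Gamma=\bigoplus\ZZ C_i$. The curves in the fibers have classes $\beta=\sum\beta_iC_i$ with $\beta_i\geq0$. Let
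\[
\|\beta\|=2\beta_1\beta_2+2\beta_2\beta_3+2\beta_3\beta_1-\beta_1^2-\beta_2^2-\beta_3^2,
\]
and let $\beta\cdot\beta'$ be the bilinear form with $2\beta\cdot\beta=\|\beta\|$. Define integers $c(a,k)$ and $b(a)$, which vanish for $a<-1$, by
\[
\sum_{a,k} c(a,k)Q^ap^k=\frac{\sum_{k\in\ZZ}Q^{k^2}(-p)^k}{\bigl(\sum_{k\in\ZZ+\frac12}Q^{2k^2}(-p)^k\bigr)^2},
\qquad
\sum_a b(a)Q^a=\frac{\sum_{k\in\ZZ}(-1)^kQ^{k^2}}{Q\prod_{k\geq1}(1-Q^{4k})^6}.
\]
Here the coefficient of each $Q^a$ is expanded in increasing powers of $p$.

\begin{theorem}[Bryan \cite{Bryan}]\label{thm:Bryan}
Let $\nu$ be the Behrend function. Then
\[
\sum_{\beta\in\Gamma,\,m\in\ZZ}e(\Hilb^{\beta,m}(X),\nu)\,Q^\beta(-p)^m=\prod_{\beta,m}(1-Q^\beta p^m)^{-12c(\|\beta\|,m)},
\]
where the product is over $\beta_i\geq0$ and $m\in\ZZ$, with $m>0$ if $\beta=0$.
\end{theorem}

We call a sheaf or complex \emph{vertical} if it is supported on finitely many fibers. Its Chern character has the form $(0,sF,\beta,m)$. The vertical classes form the lattice
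\[
\Lambda=\{w=(s,\beta,m)\}=\ZZ\oplus\Gamma\oplus\ZZ,\qquad \|w\|=\|\beta\|-4sm,
\]
inside the numerical Grothendieck group of $X$. For any sheaf $E$ we have $\|E|_F\|=2\Delta(E)\cdot F$, where $\Delta=c_1^2-2\rk\ch_2$. An ideal sheaf is counted in Theorem~\ref{thm:Bryan} exactly when this number is zero. We therefore study all classes of positive rank with
\[
\Delta\cdot F=0 .
\]
Such a class restricts on $F$ to $\ell v$, where $\ell\geq1$ and
\[
v=(r,\xi,t)\in\Lambda\quad\text{is primitive},\qquad r>0,\qquad \|v\|=0.
\]
Fix $v$ and an ample divisor $H$. For $w=(s,\beta,m)$ put
\[
d(w)=H\cdot(r\beta-s\xi),\qquad n(w)=rm+ts-\xi\cdot\beta .
\]
Both vanish on $v$. We write $w\succ0$ if $(d(w),n(w))>(0,0)$ lexicographically.

\begin{definition}
The divisor $H$ is \emph{generic} if, in every slope semistable vertical sheaf of class $v$, each saturated subsheaf with $d=0$ has $r\beta=s\xi$. A \emph{minimal sheaf} is a sheaf $E_0$ on $X$, flat over $\PP^1$, whose restriction to every fiber is Gieseker stable of class $v$.
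\end{definition}

Generic divisors and minimal sheaves exist for every $v$ (\S\ref{sec:geometry}), and we fix one of each. We record a sheaf $E$ of positive rank by the class $\gamma=-[E]$, so that $I_Z$ is recorded by $[\OO_Z]-[\OO_X]$. Let $\DT(\gamma)$ be the invariant of Gieseker semistable sheaves for the polarization $H+qF$ with $q\gg0$. It is unchanged by twisting with $\OO(F)$. For $\ell=1$ all these sheaves are stable, so $\DT(\gamma)$ is the degree of a virtual class. In that case they exist only if $\gamma=w-[E_0]$ for some minimal $E_0$ and some $w\in\Lambda$.

Our main theorem is the following.

\begin{theorem}\label{thm:product}
For every $v$ and every minimal sheaf $E_0$,
\[
\sum_{w\in\Lambda/\ZZ v}(-1)^{n(w)}\,\DT(w-[E_0])\,x^w=
\prod_{\substack{w=(s,\beta,m)\succ0\\ 0\leq s<r}}(1-x^w)^{-12c(\|w\|,\,n(w))},
\]
where $x^w$ depends only on $w$ modulo $v$.
\end{theorem}

Theorem~\ref{thm:Bryan} is the case $E_0=\OO_X$, and we use it in the proof. The factors with $s=0$ and $\beta=0$ give the power $24r$ of the MacMahon function, as in \cite[Thm~1.2]{TodaHall}.

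To treat all $\ell$ we need two more ingredients. The first is the product
\[
P=\prod_{w\in\Omega}(1-x^w)^{12\,|n(w)|\,b(\|w\|)},
\]
where $\Omega$ is the set of $w\succ0$ with either $n>0$, $s\geq0$ or $n<0$, $s<0$. Here exponents are no longer taken modulo $v$. The second is an autoequivalence $\Phi$ of $D^b(X)$ which sends points to the shifts $\cP_y[1]$ of stable sheaves of class $v$ (Proposition~\ref{prop:dual}). Let $N_{\beta,m}$ be the invariant of one-dimensional sheaves with class $\beta\in H_2(X)$ and Euler characteristic $m$, and put
\[
\Fpot=\sum_{F\cdot\beta>0}\ \sum_{m\geq0}N_{\beta,m}\,x^{\Phi(\beta,m)}P^{F\cdot\beta}.
\]
Set $\ell(\gamma)=-\rk(\gamma)/r$, extend $n$ by $n(\gamma)=\chi(E_0,\gamma)$, and define a Lie bracket by
\begin{equation}\label{eqn:bracket}
\{x^\gamma,x^\delta\}=\bigl(\ell(\gamma)n(\delta)-\ell(\delta)n(\gamma)\bigr)x^{\gamma+\delta}.
\end{equation}
Let $\tau(\gamma)$ be the reduced Hilbert polynomial with respect to $H$.

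\begin{theorem}\label{thm:general}
Define $a_\gamma\in\QQ$ by the factorization
\[
\exp(\Fpot)=\prod_{\tau\text{ decreasing}}\exp\Bigl(\sum_{\tau(\gamma)=\tau}a_\gamma x^\gamma\Bigr).
\]
Then for every $\ell\geq1$ and every $\gamma$ with $\gamma|_F=-\ell v$,
\[
\DT(\gamma)=(-1)^{\ell\, n(\gamma)}\,a_{\gamma\otimes\OO(kF)}\qquad\text{for all }k\gg0 .
\]
\end{theorem}

The Baker-Campbell-Hausdorff formula gives each $a_\gamma$ as a finite sum. For $\ell=1$ it is the coefficient $[x^\gamma]\Fpot$, and for $\ell=2$ it is
\[
a_\gamma=[x^\gamma]\Fpot-\frac12\sum_{\substack{\gamma_1+\gamma_2=\gamma\\ \tau(\gamma_1)>\tau(\gamma_2)}}\bigl(n(\gamma_2)-n(\gamma_1)\bigr)a_{\gamma_1}a_{\gamma_2}.
\]
For example, the Chern characters $(2,0,0,-m)$ with $m=1,2,3$ give $0$, $-30$, $-3824$, in agreement with \cite{TodaRankTwo}. The first value shows that Theorem~\ref{thm:product} would be false for $v=(2,0,0)$.

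The rank zero invariants are computed along the way. For $0\neq w\in\Lambda$ let
\[
N(w)=12\sum_{k\mid w}\frac1{k^2}\,b(\|w/k\|).
\]

\begin{theorem}\label{thm:rankzero}
Let $w$ be the class of a nonzero vertical sheaf. For every polarization, the Donaldson-Thomas invariant of semistable sheaves of class $w$ is $N(w)$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:product} and \ref{thm:rankzero} are completely explicit. For $\ell\geq2$, Theorem~\ref{thm:general} has the input $N_{\beta,m}$ with $F\cdot\beta\leq\ell$. These numbers are equivalent to the genus zero Gromov-Witten invariants (Remark~\ref{rem:GW}), but we do not evaluate them for $F\cdot\beta\geq2$. Classes with $\Delta\cdot F>0$ are not treated.
\end{remark}

\section{The coefficients $c(a,k)$ and $b(a)$}

\begin{lemma}\label{lem:cb}
For $k\neq0$ we have $c(a,k)=-|k|\sum_j b(a-4j|k|)$. The sum is over $j\geq0$ if $k>0$ and over $j\geq1$ if $k<0$.
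\end{lemma}

\begin{proof}
The weak Jacobi form of weight $-2$ and index $1$ is $\phi_{-2,1}=\sum b(4i-l^2)q^iy^l$. By \cite[\S2]{Bryan} and the addition formula for $\wp$,
\[
\sum c(4i-l^2,k)q^iy^lp^k=\frac{\theta_1(q,yp)\theta_1(q,y/p)}{\theta_1(q,p)\theta_1(q,1/p)}=\phi_{-2,1}(q,y)\bigl(\wp(q,y)-\wp(q,p)\bigr),
\]
where $\wp(q,p)=\frac1{12}+\sum_{k>0}kp^k+\sum_{j,k>0}k(p^k+p^{-k}-2)q^{jk}$. Now take the coefficient of $p^k$.
\end{proof}

Since $\|w+jv\|=\|w\|-4j\,n(w)$, grouping the factors of $P$ by cosets of $\ZZ v$ gives the following.

\begin{corollary}\label{cor:P}
Modulo $v$, the series $P$ is the product of the factors with $n(w)\neq0$ in Theorem~\ref{thm:product}.
\end{corollary}

We also note that $\|\beta\|=4\beta_1\beta_2-(\beta_3-\beta_1-\beta_2)^2$. Hence
\begin{equation}\label{eqn:effective}
\|\beta\|\geq-1\quad\Longrightarrow\quad\text{all $\beta_i\geq0$ or all $\beta_i\leq0$.}
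\end{equation}

\section{Computing the partition function}\label{sec:computing}

\subsection{Overview.}

Let $Y$ be the relative moduli space of stable sheaves of class $v$. On the generic fiber, the sheaves we count are Fourier-Mukai transforms of finite length sheaves on $Y$. We construct an Abelian category containing both our sheaves and the one-dimensional sheaves on $Y$, and a half-plane of stability parameters which interpolates between them. Crossing the walls of vertical objects produces $P$.

The equivalence is that of Bridgeland and Maciocia \cite{BM}. Moving from large to small volume is the idea of Toda's formula for local $K3$ surfaces \cite{TodaK3}, see also \cite{GST}. We organize the wall-crossing \cite{JS,KS} as a scattering diagram, following Bridgeland \cite{BridgelandScattering}. The singular fibers of $X$ are not normal and we have no sharp Bogomolov inequality on them. Lemma~\ref{lem:nbound} takes its place.

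\subsection{Geometric preliminaries.}

The next three statements are proved in \S\ref{sec:geometry}.

\begin{proposition}\label{prop:dual}
There is a smooth projective threefold $Y\to\PP^1$ and an equivalence $\Phi:D^b(Y)\to D^b(X)$ over $\PP^1$ with the following properties.
\begin{enumerate}
\item $\Phi(\OO_y)=\cP_y[1]$, where $\cP_y$ is a stable vertical sheaf of class $v$. Every nonzero proper subsheaf of $\cP_y$ has class $\prec0$.
\item On the generic fiber, $\Phi[-1]$ identifies sheaves of length $\ell$ with slope semistable sheaves of class $\ell v$. A saturated subsheaf of the same slope is again of this kind, and so is its quotient.
\item $Y\to\PP^1$ has sections. The minimal sheaves are the $\Phi(\OO_\sigma(k))[-1]$, where $\sigma$ is a section.
\item For each section $\sigma$, some isomorphism $Y\cong X$ over $\PP^1$ takes $\sigma$ to the zero section.
\end{enumerate}
\end{proposition}

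\begin{lemma}\label{lem:polarization}
Fix a class restricting to $\ell v$, and let $q\gg0$. A sheaf $E$ of this class is Gieseker semistable for $H+qF$ if and only if it is torsion free, it is slope semistable on the generic fiber, and $\tau(A)\leq\tau(E)$ for each saturated $A\subset E$ of the same slope on the generic fiber. In that case every subsheaf with the same $(H+qF)$-slope as $E$ has the same slope on the generic fiber.
\end{lemma}

By a \emph{twisted Euler characteristic} we mean a function $e=r\chi+\zeta\cdot\ch_2+\kappa s$, with $\zeta$ a $\QQ$-divisor and $\kappa\in\QQ$. The function $n$ on $\Lambda$ is an example.

\begin{lemma}\label{lem:slope}
Fix a polarization, a twisted Euler characteristic $e$, and a number $C$. There is a $K$ such that $e(G)\leq Ks(G)$ for every pure two-dimensional vertical sheaf $G$ with Harder-Narasimhan slopes in $[-C,C]$. Those $G$ which also have $s(G)\leq C$ and $e(G)\geq-C$ form a bounded family.
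\end{lemma}

We identify $D^b(Y)$ with $D^b(X)$ by $\Phi$, and write $\cH^i_X$ and $\cH^i_Y$ for the two kinds of cohomology sheaves. Extend $s$ and $d$ from $\Lambda$ to all classes on $X$ by
\[
s=\frac{c_1\cdot H^2}{F\cdot H^2},\qquad d=r\ch_2\cdot H-(\xi\cdot H)s+\kappa_0\ell,
\]
with an integer $\kappa_0$ chosen below. Consider a class on $Y$ of rank zero with $c_1=aF$ and $\ch_2=\beta$. Then $\ell=F\cdot\beta$, and $n=-\chi_Y(\OO_\sigma(k),-)=-a$. On such classes Riemann-Roch on $Y$ gives
\begin{equation}\label{eqn:euler}
\chi(\gamma,\delta)=n(\gamma)\ell(\delta)-\ell(\gamma)n(\delta).
\end{equation}
Since $s(\OO_y)=-r$, the function $-s$ is a twisted Euler characteristic on $Y$. Thus $(-n,-s)$ play the roles on $Y$ which $(s,n)$ play on $X$.

\subsection{A category of complexes.}

Let $\cT$ be the category of vertical sheaves on $X$ all of whose nonzero quotients are $\succ0$. Let $\cF$ be the category of vertical sheaves with no subsheaf $\succ0$. Ordering pure two-dimensional sheaves lexicographically by $(d/s,n/s)$ and taking Harder-Narasimhan filtrations shows that $(\cT,\cF)$ is a torsion pair on vertical sheaves. Sheaves in $\cF$ are pure of dimension two.

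The right orthogonal $\cT^\perp\subset\Coh(X)$ consists of the sheaves whose maximal vertical subsheaf is in $\cF$. Let $\cC=\langle\cT^\perp[1],\cT\rangle$ be the tilted heart.

\begin{definition}
Let $\cA\subset\cC$ consist of the objects whose restriction to the generic fiber of $Y$ is a sheaf of finite length. Let $\cV=\langle\cF[1],\cT\rangle$ be its subcategory of vertical objects.
\end{definition}

The category $\cA$ is Abelian and closed under extensions. Subobjects and quotients are taken in $\cA$ unless we speak of sheaves. On $\cV$ we have $(d,n)\geq(0,0)$. A nonzero object of $\cV$ with $d=n=0$ lies in $\cF[1]$ and has $s<0$. By Proposition~\ref{prop:dual}(1), each $\OO_y=\cP_y[1]$ is therefore a simple object.

\begin{lemma}\label{lem:Yside}
The category $\cA$ contains all sheaves on $Y$ of dimension at most one. Each $E\in\cA$ has a filtration in $\cA$ with successive factors
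\[
\cH^{-1}_Y(E)[1],\qquad T,\qquad \cH^0_Y(E)/T,
\]
where $T$ is a sheaf on $Y$ of dimension at most one, and $\cH_Y^{-1}(E)$ and $\cH^0_Y(E)/T$ are vertical and pure of dimension two. For $\kappa_0\gg0$, the function $d$ is the degree for an ample $\QQ$-divisor $H'$ on $Y$, up to a multiple of $n$, and $d\geq\ell$ on $\cA$.
\end{lemma}

\begin{proof}
We first treat $G\in\cV$, by the method of \cite[Lemma~10.1]{BridgelandK3}. Dividing $G$ by a subobject $\OO_y$ lowers $s(\cH^{-1}_X(G))$ by $r$. So $G$ is an extension of some $G'$ by a finite length sheaf on $Y$, with $\Hom(\OO_y,G')=0$ for all $y$. By Serre duality, $\Hom(G',\OO_y[i])=0$ unless $0\leq i\leq2$. Hence $G'$ is a complex of vector bundles $L_2\to L_1\to L_0$ on $Y$. Its cohomology is torsion, so $\cH_Y^{-2}=0$. Then $\cH_Y^{-1}$ embeds in a sheaf of projective dimension at most one, so it is pure of dimension two. The same follows for $G$.

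By \cite[Lemma~1.1.2]{Polishchuk}, $\cV$ is thus the tilt of the vertical sheaves on $Y$ at a torsion pair $(\cT',\cF')$. As $\cF'$ is pure of dimension two, $\cT'$ contains the vertical sheaves of dimension at most one.

Next let $G$ be a one-dimensional sheaf on $Y$ which is flat over $\PP^1$. Its fibers are extensions of points, so $\Phi(G)[-1]$ is a flat sheaf and $G\in\cA$. It has no nonzero vertical subobject. A map from $G$ to a vertical object factors through $G|_Z$ for some sum of fibers $Z$, so its vertical quotients are sheaves of finite length.

Given $E\in\cA$, choose such a $G$ with the same generic fiber. Clearing denominators gives maps
\begin{equation}\label{eqn:sandwich}
G(-Z)\to E\to G(Z)
\end{equation}
which are isomorphisms on the generic fiber. The second has kernel in $\cV$, and its image is a subsheaf of $G(Z)$. So $\cH_Y^{-1}(E)\in\cF'$. Let $T\subset\cH^0_Y(E)$ be the maximal subsheaf of dimension at most one. Then $\cH^0_Y(E)/T$ is an extension of a finite length sheaf by a sheaf in $\cT'$, and so lies in $\cT'$. This gives the filtration.

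Since $d(\OO_y)=0$, we have $d=H'\cdot\beta$ on one-dimensional sheaves, for some $\QQ$-divisor $H'$. For a vertical curve $C$ we know $H'\cdot C\geq0$. Equality would force $s<0$ on every line bundle on $C$, which is false for those of very negative degree. By Kleiman's criterion and Proposition~\ref{prop:dual}(4), $H'$ is relatively ample. Choose $\kappa_0$ so that $H'-F$ is ample.
\end{proof}

As $(d,n)\geq(0,0)$ on $\cV$, a pure two-dimensional sheaf in $\cT'$ has $d>0$, and a sheaf in $\cF'$ has $d\leq0$. So $(\cT',\cF')$ is the usual torsion pair for the slope $d/(-n)$.

\subsection{Boundedness.}

\begin{lemma}\label{lem:nbound}
For each $D$ there is a $C_D$ such that $n(E)\geq-C_D$ for all $E\in\cA$ with $\cH^0_X(E)=0$ and $d(E)\leq D$.
\end{lemma}

\begin{proof}
The first map in \eqref{eqn:sandwich} is injective, and $n(G(-Z))=0$. Passing to its cokernel, we may assume $E=A[1]$ with $A\in\cF$. Let $K\geq0$ be the constant of Lemma~\ref{lem:slope} for $e=n$ and slopes $d/s\in[-D,0]$. We show $n(A)\leq Kr|d(A)|$ by induction on $s(A)$.

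We may assume $n(A)=\chi(E_0,A)>0$. By Serre duality, $\Hom(E_0,A)$ or $\Ext^1(A,E_0)$ is nonzero. If $A$ is an $\OO_Z$-module for a sum of fibers $Z$, the first group is $\Hom(E_0|_Z,A)$ and the second is a quotient of $\Hom(A,E_0(Z)|_Z)$. So there is a nonzero map $\cP_y\to A$ or $A\to\cP_y$ for some $y$.

In the first case the map is injective, because nonzero proper quotients of $\cP_y$ are $\succ0$. The cokernel is in $\cF$ and has the same $(d,n)$ as $A$. In the second case the kernel is in $\cF$, and the image $I\subset\cP_y$ has $-D\leq d(I)\leq0$. If $d(I)=0$ then $n(I)\leq0$, and otherwise $n(I)\leq Kr\leq Kr|d(I)|$. In both cases we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:criterion}
A set of objects $E\in\cA$ is bounded if and only if $d(E)$, $-n(E)$, $s(E)$ are bounded above, and $n(A)$, $-s(A)$ are bounded above on all subobjects $A\subset E$.
\end{lemma}

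\begin{proof}
For $A\subset E$ we have $n(A)\leq n(\cH^{-1}_Y(E)[1])$ and $-s(A)\leq s(\cH^{-1}_X(A))$, where $\cH^{-1}_X(A)$ is a subsheaf of $\cH^{-1}_X(E)$. So a bounded set satisfies the conditions.

For the converse we work on $Y$, with multiplicity $-n$ and $e=-s$. Let $U[1],T,V$ be the factors in Lemma~\ref{lem:Yside}. The hypothesis for the subobject $U[1]$ bounds the multiplicity of $U$, hence that of $V$, and bounds $e(U)$ from below. The slopes of $U$ and $V$ are bounded because $d(E)$ is. By Lemma~\ref{lem:slope}, $e(U)$ and $e(V)$ are bounded above.

The hypothesis for the preimage in $E$ of a subsheaf $T'\subset T$ now bounds $e(T')$ from above. Since $e(E)=e(T)+e(V)-e(U)$ is bounded below, so are $e(T)$ and $e(V)$. Thus $U$ and $V$ are bounded by Lemma~\ref{lem:slope}. The sheaf $T$ has bounded $H'$-degree and Euler characteristic, and $\chi$ is bounded above on its subsheaves. So it is bounded too \cite[Thm~3.3.7]{HL}.
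\end{proof}

Consider the linear functions
\[
\theta=\eps n-s-\lambda d-\mu\ell
\]
with real parameters satisfying either $\eps>0$, or $\eps=0$ and $\lambda>0$. Let $\cW_\theta$ be the Abelian category of \emph{$\theta$-semistable} objects, namely those $E\in\cA$ with $\theta(E)=0$ and $\theta(A)\leq0$ for all $A\subset E$.

\begin{proposition}\label{prop:bounded}
Let $\theta$ vary in a compact set, and consider $\theta$-semistable objects with $d\leq D$. Then $n$ is bounded below on them, and those with $n\leq M$ form a bounded set.
\end{proposition}

\begin{proof}
We may assume that $\lambda>0$ throughout, or that $\eps$ is bounded away from zero. Let $B$ be a quotient of such an object $E$. Then $\cH^0_X(B)$ is also a quotient, so it has $\eps n\geq s+\lambda d$ with $s\geq0$. If $\lambda>0$ this gives $n(\cH_X^0(B))\geq0$, the sheaf having finite length when $\eps=0$. Otherwise it gives $n(\cH_X^0(B))\geq-|\lambda|D/\eps$. With Lemma~\ref{lem:nbound} we get a lower bound for $n(B)$. This includes $B=E$. If $n(E)\leq M$, it also bounds $n$ from above on subobjects.

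For $A\subset E$ put $A'=\cH^{-1}_X(A)[1]$. Then $\theta(A')\leq0$, so
\[
-s(A)\leq-s(A')\leq\eps C_D+(|\lambda|+|\mu|)D .
\]
Finally $\theta(E)=0$ bounds $s(E)$. Apply Lemma~\ref{lem:criterion}.
\end{proof}

A nonzero semistable object has $d\geq1$, or $d=0$ and $n\geq1$. So for $C$ large, $h=n+Cd$ is at least $1$ on the nonzero objects of the proposition. When $\lambda>0$, the proof shows that $C$ need only depend on $D$. We call a class or an object \emph{small} if $d\leq D$ and $h\leq M$, and we work modulo the classes which are not small.

\begin{lemma}\label{lem:local}
Let $\theta'$ be close enough to $\theta$. A small object $E$ is $\theta'$-semistable if and only if $E\in\cW_\theta$, $\theta'(E)=0$, and $\theta'\leq0$ on its subobjects in $\cW_\theta$. The small objects of $\cW_\theta$ form a constructible set of finite type.
\end{lemma}

\begin{proof}
The small objects which are semistable somewhere near $\theta$ form a bounded set. On their subobjects, $\ell$ and $d$ take finitely many values, while $n$ and $-s$ take discrete values bounded above.

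Suppose $\eps>0$. Only finitely many of these values $(\ell,d,n,s)$ have $\theta'\geq0$ for some $\theta'$ near $\theta$. After shrinking the neighborhood, $\theta'(A)$ has the sign of $\theta(A)$ whenever the latter is nonzero. This proves the first claim.

Suppose $\eps=0$. The negative values of $\theta(A)$ stay away from zero and $n(A)$ is bounded above, so $\theta(A)<0$ implies $\theta'(A)<0$. If $\theta(A)>0$, then $A'=\cH^{-1}_X(A)[1]$ has $\theta(A')>0$, and $n(A')$ is bounded by Lemma~\ref{lem:nbound}. So $\theta'(A')>0$, and the claim follows again.

In both cases, instability in a bounded family is detected by subobjects with bounded $(\ell,d,n,s)$. These form a bounded set by Lemma~\ref{lem:criterion}, so the unstable locus is constructible.
\end{proof}

\subsection{The Hall algebra.}

Membership in $\cT$ is open in flat families, by semicontinuity of Harder-Narasimhan filtrations. Having a vertical subsheaf $\succ0$ is a constructible condition, and it is preserved under specialization because Quot schemes are proper. So $\cT^\perp$ is open too, and $\cC$ is an open substack of the stack of complexes \cite[Appendix]{AB}. By openness of semistability on a fiber, so is $\cA$.

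Let $\cW\subset\cA$ be an Abelian subcategory closed under extensions, with $h\geq1$ on its nonzero objects, whose small objects are constructible of finite type. It defines an element $1_\cW$ of the motivic Hall algebra, in whose product subobjects are written on the left. We use two standard theorems.
\begin{itemize}
\item The element $(\mathbb L-1)\log1_\cW$ is a combination of classes of varieties (\cite[Thm~8.7]{Joyce}, see also \cite{BR}). Its $\nu$-weighted Euler characteristic in class $\gamma$ is denoted $-J_\cW(\gamma)$. For semistable sheaves, $J_\cW$ is the Joyce-Song invariant.
\item For an open heart, weighted Euler characteristic is a Poisson homomorphism to the torus whose bracket has structure constants $(-1)^{\chi(\gamma,\delta)}\chi(\gamma,\delta)$ \cite[\S2]{TodaHall}.
\end{itemize}
By \eqref{eqn:euler}, an identity between products of elements $1_\cW^{\pm1}$ therefore remains true after the substitution
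\begin{equation}\label{eqn:integrate}
1_\cW\longmapsto\exp\Bigl(\sum_\gamma(-1)^{\ell(\gamma)n(\gamma)}J_\cW(\gamma)x^\gamma\Bigr),
\end{equation}
with the bracket \eqref{eqn:bracket}. We write $J_\theta$ for $J_{\cW_\theta}$. The following is proved in \S\ref{sec:rankzero}.

\begin{proposition}\label{prop:vertical}
Let $w\in\Lambda$ satisfy $w\succ0$, and either $s(w)\geq0$ or $n(w)\leq0$. If $\eps>0$ and $\theta(w)=0$, then $J_\theta(w)=N(w)$.
\end{proposition}

\subsection{The scattering diagram.}

Fix $D$. Choose an irrational $\lambda\in(0,1/D)$ so small that, on objects with $\ell>0$ and $d\leq D$, the ordering by $(s+\lambda d)/\ell$ is the lexicographic ordering by $(s/\ell,d/\ell)$. Then fix $M$, and let $\theta$ range over the half-plane of pairs $(\eps,\mu)$ with $\eps\geq0$.

A nonzero semistable object has $(\ell,n)\neq(0,0)$, since otherwise $s+\lambda d=0$ and so $s=d=0$. A small class $\gamma$ which is semistable somewhere thus defines a line $\theta(\gamma)=0$, which we call a \emph{wall}. By Proposition~\ref{prop:bounded}, only finitely many classes are semistable over any compact region.

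To a generic path in $\{\eps>0\}$ we attach the product, from left to right, of the elements $1_{\cW_\theta}^{\pm1}$ at its crossings. The sign is $+$ when $\theta(\gamma)$ increases.

\begin{lemma}\label{lem:consistent}
This product depends only on the endpoints of the path.
\end{lemma}

\begin{proof}
It suffices to treat a small circle about a point $\theta$. Two vertical objects of $\cW_\theta$ satisfy $n_1(s_2+\lambda d_2)=n_2(s_1+\lambda d_1)$. So their triples $(n,s,d)$ are proportional, with positive ratio since $h>0$. As $\ell\geq0$, the vectors $(\ell,n)$ of small objects of $\cW_\theta$ lie in a strictly convex cone.

Order this cone clockwise or counterclockwise. Each order gives Harder-Narasimhan filtrations in $\cW_\theta$, and so a factorization of $1_{\cW_\theta}$. By Lemma~\ref{lem:local}, these are the products along the two halves of the circle.
\end{proof}

Let $\Coh_0$ be the category of finite length sheaves on $X$. Let $\cS_\mu$ consist of $0$ and the objects $A[1]\in\cA$ with $s+\lambda d+\mu\ell=0$, where $A$ satisfies the conditions of Lemma~\ref{lem:polarization} with the constant term of $\tau$ ignored.

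\begin{lemma}\label{lem:ends}
The following hold for small objects.
\begin{enumerate}
\item There is an $\eps_1$ such that, for $\eps\geq\eps_1$, the category $\cW_\theta$ consists of the one-dimensional sheaves on $Y$ with $\theta=0$ whose subsheaves have $\theta\leq0$.
\item For $\theta=(0,\mu)$ we have $1_{\cW_\theta}=1_{\cS_\mu}*1_{\Coh_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:slope} on $Y$ to sheaves with $|d|\leq D$. For $\eps$ large it gives $\theta(U[1])>0$ for $0\neq U\in\cF'$, and $\theta(V)<0$ for pure two-dimensional $0\neq V\in\cT'$. By Lemma~\ref{lem:Yside}, a semistable object is then a sheaf of dimension at most one. Its subsheaves are subobjects.

Conversely, a subobject of such a sheaf $E$ is a sheaf $A$, and the kernel of the sheaf map $A\to E$ is pure of dimension two. So $A$ is an extension of some $V$ as above by a subsheaf of $E$, and $\theta(A)\leq0$.

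(2) On $\cT$ we have $\theta\leq0$, with equality only on $\Coh_0$. On nonzero objects of $\cF[1]$ with $d\leq D$ we have $\theta>0$. So if $E$ is semistable, then $\cH^0_X(E)\in\Coh_0$ and $A=\cH^{-1}_X(E)$ is torsion free. A saturated $A_1\subset A$ of the same slope on the generic fiber gives a subobject $A_1[1]\subset E$. By the choice of $\lambda$, the inequalities $\theta(A_1[1])\leq0$ say that $A[1]\in\cS_\mu$.

Conversely, suppose $E$ has this form, and let $B\subset E$. Let $A_1$ be the saturation of $A_0=\cH^{-1}_X(B)$ in $A$. Then $A_1/A_0$ lies in $\cF$, because it is vertical and embeds in $\cH^{-1}_X(E/B)$. Hence $\theta(B)\leq\theta(A_0[1])\leq\theta(A_1[1])\leq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}.}

Choose generic $\mu_0<R$. Let $U_\eps$ be the product along the segment from $(\eps,R)$ to $(\eps,\mu_0)$. At a point $\theta=(0,\mu)$, factor $1_{\cW_\theta}$ using the slope $n/\ell$. The first factor is $1_{\Coh_0}$. By Lemma~\ref{lem:local}, the others belong to the walls leaving this point, in order of decreasing $\mu$. Comparing with Lemma~\ref{lem:ends}(2), we get for small $\eps_0>0$
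\[
\prod_{R>\mu>\mu_0}1_{\cS_\mu}=1_{\Coh_0}*U_{\eps_0}*1_{\Coh_0}^{-1},
\]
with $\mu$ decreasing on the left hand side. Let $T_\mu$ be $1_{\Coh_0}$ times the product along the segment from $(\eps_0,\mu)$ to $(\eps_1,\mu)$. Lemma~\ref{lem:consistent} gives
\begin{equation}\label{eqn:rectangle}
\prod_{R>\mu>\mu_0}1_{\cS_\mu}=T_R*U_{\eps_1}*T_{\mu_0}^{-1}.
\end{equation}
We apply \eqref{eqn:integrate} and identify the terms.

By Harder-Narasimhan filtrations and Lemma~\ref{lem:polarization}, the left hand side becomes the product over decreasing $\tau$, for the classes in the given range, of
\begin{equation}\label{eqn:DTfactor}
\exp\Bigl(\sum_{\tau(\gamma)=\tau}(-1)^{\ell(\gamma)n(\gamma)}\DT(\gamma)x^\gamma\Bigr).
\end{equation}

By Lemma~\ref{lem:ends}(1), $U_{\eps_1}$ counts one-dimensional sheaves on $Y\cong X$ which are semistable for a twisted slope. The Euler form vanishes on these sheaves, so their invariants do not depend on the slope function, as in \cite[Thm~6.16]{JS}. Thus $U_{\eps_1}$ becomes $\exp(\sum N_{\beta,m}x^{\Phi(\beta,m)})$, summed over the classes with $F\cdot\beta>0$ whose wall has $\mu_0<\mu<R$.

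The wall of a vertical class is the line $\eps=(s+\lambda d)/n$. It lies in our half-plane exactly when the class is in $\Omega$. By Proposition~\ref{prop:vertical}, and by Theorem~\ref{thm:rankzero} for $\Coh_0$, the element $T_\mu$ becomes
\[
g=\exp\Bigl(\sum_{w\in\Omega}\operatorname{sgn}(n(w))N(w)x^w\Bigr)
\]
modulo terms with $\ell>0$. (Classes with $s=d=0$ and $\beta\neq0$ have $N(w)=0$ by \eqref{eqn:effective}.) By \eqref{eqn:bracket},
\[
g\,x^\gamma g^{-1}=x^\gamma\exp\Bigl(-\ell(\gamma)\sum_{w\in\Omega}|n(w)|N(w)x^w\Bigr)=x^\gamma P^{\ell(\gamma)} .
\]

Now let $R\to\infty$. Twisting by $\OO(F)$ sends $\gamma$ to $\gamma-\ell v$ and translates the diagram by $\mu\mapsto\mu+r$. So only finitely many small classes occur modulo $v$, and our products converge as Laurent series in $x^{-v}$. The terms with $\ell>0$ in $T_R$ have $-s/\ell=R+O(1)$, so $T_R$ tends to $g$. The cutoffs $\mu>\mu_0$ and $m\geq0$ differ by finitely many commuting terms. Hence \eqref{eqn:rectangle} becomes
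\[
\Pi=\exp(\Fpot)\cdot T,
\]
where $\Pi$ is the ordered product of the factors \eqref{eqn:DTfactor} with $\mu>\mu_0$, and $\log T$ is a finite sum of terms with $\ell>0$.

Choose $R_0$ so large that all terms of $\log T$ have $-s/\ell\leq R_0$. The classes satisfying this inequality span a Lie subalgebra. Write $\Pi=\Pi_{>}\Pi_{\leq}$, according to whether $-s/\ell$ exceeds $R_0$. Then
\[
\exp(\Fpot)=\Pi_>\cdot(\Pi_\leq T^{-1}),
\]
and the ordered factorization of $\Pi_\leq T^{-1}$ involves only classes with $-s/\ell\leq R_0$. Ordered factorizations exist and are unique, by induction on $\ell$. So $a_\gamma=(-1)^{\ell n(\gamma)}\DT(\gamma)$ for every small $\gamma$ with $-s/\ell$ large. Twisting by $\OO(F)$ raises $-s/\ell$ and preserves $\ell$, $d$, $n$ and $\DT$. Since $D$ and $M$ were arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:product}.}

Let $\sigma$ be the section corresponding to $E_0$, and choose $Y\cong X$ so that it is the zero section. Put
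\[
L(Q)=\sum_{\beta\in\Gamma}N_{\sigma+\beta,m}\,Q^\beta .
\]
Twisting by $\OO(F)$ shows that this is independent of $m$. It does not involve $v$ or $H$. By the case $\ell=1$ of Theorem~\ref{thm:general}, the left hand side of Theorem~\ref{thm:product} equals $P\cdot L(Q)$ modulo $v$, where $Q^\beta=x^{\Phi(0,\beta,0)}$.

The map $\Phi$ is an isometry of $\Lambda$. Indeed, it commutes with restriction to $F$, we have $\|E|_F\|=-2\chi(E,E|_F)$, and the classes $E|_F$ form a subgroup of finite index. So $\beta\mapsto\Phi(0,\beta,0)$ is an isometry from $\Gamma$ onto $\{n=0\}/\ZZ v$. By \eqref{eqn:effective} and the ampleness of $H'$, a class $\beta\neq0$ with $\|\beta\|\geq-1$ is effective exactly when its image has $d>0$.

First take $E_0=\OO_X$. Theorem~\ref{thm:Bryan} and Corollary~\ref{cor:P} then give
\begin{equation}\label{eqn:L}
L(Q)=\prod_{\beta>0}(1-Q^\beta)^{-12c(\|\beta\|,0)} .
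\end{equation}
For general $E_0$, this says that $L$ supplies the factors with $n(w)=0$. By Corollary~\ref{cor:P}, the series $P$ supplies the others. \qed

\begin{remark}
Formula \eqref{eqn:L} agrees with the genus zero formula of Pietromonaco \cite[Thm~A]{Pie}, which was obtained from open Gromov-Witten invariants. This is an independent check of the wall-crossing.
\end{remark}

\section{The rank zero calculation}\label{sec:rankzero}

In this section we prove Theorem~\ref{thm:rankzero} and Proposition~\ref{prop:vertical}. We use only the part of \S\ref{sec:computing} which precedes that proposition.

The bracket vanishes on vertical classes. So in any Harder-Narasimhan factorization of a category of vertical objects, the invariants of the factors add up. In particular, for $s>0$, the invariants of slope semistable, Gieseker semistable, and twisted Gieseker semistable sheaves of class $w$ agree. We call their common value $N_H(w)$. The description by slope shows that it is unchanged by twisting with a line bundle. For $s=0$ we put $N_H(w)=N_{\beta,m}$.

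\subsection{Sheaves of dimension at most one.}\label{subsec:curves}

For points, $N_{0,m}=-e(X)\sum_{k\mid m}k^{-2}$ \cite[\S6.3]{JS}. This is $N(0,0,m)$, since $e(X)=24$ and $b(0)=-2$.

Let $\beta\in\Gamma$ be effective. By \cite{TodaSurvey,BridgelandHall}, the rank one partition function divided by its degree zero part has the form
\[
\exp\Bigl(-\sum_{\beta>0,\,m>0}mN_{\beta,m}Q^\beta p^m\Bigr)\cdot\sum_\beta L_\beta(p)Q^\beta,
\]
with Laurent polynomials $L_\beta$ and $L_0=1$. For $m\gg0$, the coefficient of $Q^\beta p^m$ in its logarithm is thus $-mN_{\beta,m}$. By Theorem~\ref{thm:Bryan} and Lemma~\ref{lem:cb} it is also
\[
12\sum_{k\mid(\beta,m)}\frac1k\,c(\|\beta/k\|,m/k)=-mN(0,\beta,m).
\]
Both $N_{\beta,m}$ and $N(0,\beta,m)$ have period $H\cdot\beta$ in $m$, so they are equal. If $H\cdot\beta>0$ and $\beta$ is not effective, both vanish by \eqref{eqn:effective}.

\begin{remark}\label{rem:GW}
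The same comparison applies to any $\beta\in H_2(X)$, using the GW/DT correspondence \cite{Pardon} and the finiteness of Gopakumar-Vafa invariants \cite{DIW}. It gives $N_{\beta,m}=\sum_{k\mid(\beta,m)}k^{-2}n^0_{\beta/k}$, where $n^0$ is the genus zero Gopakumar-Vafa invariant. None of our proofs use this.
\end{remark}

\subsection{The two large volume limits.}

\begin{lemma}\label{lem:limits}
Let $w\succ0$, $\eps>0$ and $\theta(w)=0$. If $s(w)\geq0$ then $J_\theta(w)=N_H(w)$. If $n(w)\leq0$ then $J_\theta(w)=N_{H'}(\Phi^{-1}w)$.
\end{lemma}

\begin{proof}
Let $\theta'$ be close to $\theta$ with $\theta'(w)=0$. Factor the vertical part of $\cW_\theta$ by the slope $\theta'/h$. Lemma~\ref{lem:local} and additivity give $J_\theta(w)=J_{\theta'}(w)$. So $J_\theta(w)$ is constant on the convex set where $\eps>0$ and $\theta(w)=0$.

Put $(a,e,z)=(s,n,1/\eps)$ and work on $X$ in the first case. Put $(a,e,z)=(-n,-s,\eps)$ and work on $Y$ in the second. Twisted semistability refers to the ordering by $(d/a,e/a)$ in dimension two and by $e/d$ in dimension one. Let $a_0\geq0$, $d_0$, $e_0$ be the values on $w$, and first assume $d_0>0$. Up to a positive factor, $\theta$ is given on $\cV$ by
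\[
\theta=\Bigl(e-\frac{e_0}{d_0}d\Bigr)-z\Bigl(a-\frac{a_0}{d_0}d\Bigr).
\]
We may take $z$ large and irrational. For objects of $\cV$ with $d\leq d_0$, Lemma~\ref{lem:slope} then gives:
\begin{enumerate}
\item[(i)] If $U\neq0$ is a sheaf and $U[1]\in\cV$, then $\theta(U[1])\geq(z-K)a(U)-|e_0|>0$.
\item[(ii)] If $V\in\cV$ is a pure two-dimensional sheaf and $\delta=a(V)-a_0d(V)/d_0$ is positive, then $\theta(V)\leq Ka_0+|e_0|-(z-K)\delta<0$, because $\delta\geq1/d_0$.
\end{enumerate}

By (i), a $\theta$-semistable object $G$ of class $w$ is a sheaf. Its twisted Harder-Narasimhan factors lie in $\cV$. If there were more than one, the last would be a quotient with $\theta<0$, by (ii) when $\delta>0$ and by the formula for $\theta$ when $\delta=0$. So $G$ is twisted semistable.

Conversely, let $G$ be a twisted semistable sheaf of class $w$. It lies in $\cV$. A subobject is a sheaf $A$ with a map to $G$ whose kernel $U$ has $U[1]\in\cV$, and whose image $I$ is in $\cV$ with $d(I)\leq d_0$. Then $\theta(U)\leq0$ by (i), and $\theta(I)\leq0$ by (ii) or by semistability. So $G\in\cW_\theta$.

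Since $z$ is irrational, every class with $\theta=0$ has $(a,d,e)$ proportional to $(a_0,d_0,e_0)$. The argument applies to all such classes with $0<d\leq d_0$, so the two invariants agree.

If $d_0=0$, then $n(w)>0$ and $s(w)=\eps n(w)>0$. All subobjects have $d=0$, and $\theta$ is a positive multiple of $n-zs$ on them. Statement (i) holds for every $z$, because $n(U[1])\geq0$. The same argument applies, and (ii) is not needed.
\end{proof}

\subsection{The main derivation.}

We show that $N_H(w)=N(w)$ for all $H$ and all $w=(s,\beta,m)$ with $s>0$. We use induction on $s$, starting from \S\ref{subsec:curves}.

There are divisors $\Theta_i$ with $\Theta_i\cdot C_j=\delta_{ij}$ and $\Theta_i\cdot F=C_j+C_k$ for $\{i,j,k\}=\{1,2,3\}$ (\S\ref{sec:geometry}). Twisting by $\Theta_i$ adds $s(C_j+C_k)$ to $\beta$ and adds $\beta_i$ to $m$. It preserves $N_H(w)$ and $N(w)$. Using $\Theta_2$, arrange that $0<\beta_1\leq s$. Using $\Theta_2-\Theta_3$, make $|\beta_2-\beta_3|$ very large without changing $\beta_1$. Using $\Theta_1$, arrange that $-s<m\leq0$ without changing either. Now
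\[
2\beta_1(\beta_2+\beta_3)=\|w\|+4sm+\beta_1^2+(\beta_2-\beta_3)^2
\]
shows that $\beta_2+\beta_3>|\beta_2-\beta_3|$. So $\beta$ is effective.

Apply Lemma~\ref{lem:limits} with $v=(1,0,0)$ and $E_0=\OO_X$, for which every $H$ is generic. We have $d(w)>0$, $s(w)>0$ and $n(w)=m\leq0$. Hence
\[
N_H(w)=N_{H'}(\Phi^{-1}w).
\]
The first component of $\Phi^{-1}w$ is $-m<s$. By induction the right hand side is $N(\Phi^{-1}w)$. This equals $N(w)$ because $\Phi$ is an isometry of $\Lambda$, as the identity $\|E|_F\|=-2\chi(E,E|_F)$ shows. Theorem~\ref{thm:rankzero} follows. Applying Lemma~\ref{lem:limits} for general $v$ then gives Proposition~\ref{prop:vertical}. \qed

\section{Geometry of the dual fibration}\label{sec:geometry}

The generic fiber of $\pi$ is $X_\eta=\mathcal E\times\mathcal E$, where $\mathcal E$ is an elliptic curve over the function field of $\PP^1$ without complex multiplication. Let $\Theta_1,\Theta_2,\Theta_3\subset X$ be the closures of the two axes and the antidiagonal. They satisfy $\Theta_i\cdot C_j=\delta_{ij}$ \cite[\S1.2]{Leigh}. On $X_\eta$ they have square zero and meet pairwise once, so $\Theta_i\cdot F=C_j+C_k$.

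They generate $\operatorname{NS}(X_\eta)\cong\mathbb U\oplus\langle-2\rangle$, where $\mathbb U$ is the hyperbolic plane. This is the sublattice of $\Gamma$ on which $\|\beta\|$ is even, so it contains $\xi$.

\subsection{Existence of generic polarizations.}

Let $H$ vary in a rational polytope in the ample cone. The pure two-dimensional sheaves of class $v$ which are slope semistable for some such $H$ form a bounded family \cite{PRT}. A saturated subsheaf with $d=0$ at a point of the polytope has $d\geq0$ at a vertex. By Grothendieck's lemma \cite[Lemma~1.7.9]{HL}, such subsheaves have finitely many classes. So the non-generic $H$ lie on a locally finite union of hyperplanes.

\subsection{Proof of Proposition~\ref{prop:dual}.}

On a saturated subsheaf with $r\beta=s\xi$ we have $n=rm-st$, and this cannot vanish for $0<s<r$ because $v$ is primitive. So for generic $H$, a Gieseker semistable vertical sheaf of class $v$ is stable, and its nonzero proper subsheaves are $\prec0$. The relative moduli space is therefore projective. It is fine by \cite[Thm~4.6.5]{HL}, since pairing $v$ with a section, with $\OO_X$, and with the $\OO(\Theta_i)$ gives the coprime integers $r$, $t$, $t+\xi_i$.

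The Mukai lattice of $X_\eta$ is $\mathbb U^2\oplus\langle-2\rangle$. Its discriminant form is anisotropic, so every primitive isotropic vector has divisibility one. Twists by line bundles and their conjugates by Mukai's Fourier functor act as Eichler transvections. By Eichler's criterion \cite[Prop.~3.3]{GHS}, some autoequivalence of $X_\eta$ sends the class of a point to $v$.

Up to shift, this autoequivalence sends points to simple semi-homogeneous bundles \cite{Orlov}. These are stable, and they exhaust the stable sheaves of class $v$ \cite{Mukai}. So the generic fiber of the relative moduli space is isomorphic to $X_\eta$. Let $Y$ be the component containing it.

By \cite[Thm~1.2]{BM}, a fine component of the relative moduli space which has the dimension of $X$ and is equidimensional over the base is smooth, and its universal sheaf gives an equivalence. This applies to $Y$, and $K_Y$ is then trivial. Let $\Phi$ be this equivalence shifted by $[1]$. Then (1) holds, and (3) follows from the universal property.

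For (2), take a slope semistable sheaf with $\Delta=0$ on the geometric generic fiber. By the Bogomolov inequality and the Hodge index theorem, the factors of any Jordan-H\"older filtration are locally free with classes proportional to $v$. They are simple semi-homogeneous bundles, so they have class $v$ \cite{Mukai} and are transforms of points.

For (4), identify $Y_\eta$ with $\mathcal E\times\mathcal E$ using $\sigma$ as the origin, and choose a general ample class on $Y$. Divisor classes on $\mathcal E\times\mathcal E$ are binary quadratic forms, with the $\Theta_i$ corresponding to $x^2$, $y^2$, $(x+y)^2$. By Selling's reduction of positive definite forms, we may change the identification by $GL_2(\ZZ)$ so that our class restricts to $\sum a_i\Theta_i$ with all $a_i>0$.

The resulting birational map $Y\dashrightarrow X$ is an isomorphism in codimension one, because both canonical bundles are trivial. The transform of the ample class has degree $a_i$ on $C_i$, so it is $\pi$-ample. The map is therefore an isomorphism. \qed

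\subsection{Proof of Lemma~\ref{lem:polarization}.}

We adapt the argument for fibered surfaces \cite[\S5.3]{HL}. Note that $(H+qF)^2=H\cdot(H+2qF)$. Suppose that $E$ is slope semistable for $H+qF$, and that $A\subset E$ is saturated of the same slope. Put $\delta=\rk(E)c_1(A)-\rk(A)c_1(E)$. The Bogomolov inequality \cite[Thm~3.2]{Langer} for $A$ and $E/A$ gives
\[
-\delta^2H\leq\tfrac14\rk(E)^2\,\Delta(E)H .
\]
Let $k=\delta HF$, so that $\delta H^2=-2qk$. Projecting $\delta$ to the span of $H$ and $F$, the Hodge index theorem gives $-\delta^2H\geq4qk^2/(FH^2)$. So $k=0$ once $q$ exceeds some $q_0$ depending only on the class of $E$.

The integers $\delta H^2$ and $\delta HF$ are bounded above on the subsheaves of a fixed $E$. So the set of $q>q_0$ at which $E$ is slope semistable is an interval, and an endpoint would give a subsheaf as above with $k\neq0$. The interval is therefore empty or everything. It is everything exactly when $(\delta HF,\delta H^2)\leq(0,0)$ lexicographically for all subsheaves. Finally, on classes restricting to multiples of $v$, the ordering of reduced Hilbert polynomials for $H+qF$ does not depend on $q$. \qed

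\subsection{Proof of Lemma~\ref{lem:slope}.}

We first bound $\chi(G)/s(G)$. We may assume that $G$ is slope stable. It is then simple, so it is a torsion free sheaf on a single fiber. On a smooth fiber, the Bogomolov inequality and the Hodge index theorem give $\chi(G)\leq(\beta\cdot H)^2/(2sFH^2)$.

For each of the 12 singular fibers, choose a finite map $f$ to $\PP^2$ given by a multiple of $H$, and a $k$ such that $(f_*\OO)(k)$ is globally generated. Let $A\subset f_*G$ be the maximal destabilizing subsheaf. The $f_*\OO$-submodule it generates is a quotient of a sum of copies of $A(-k)$. Stability of $G$ then gives $\mu_{\max}(f_*G)\leq\mu(f_*G)+k$.

Similarly, let $B$ be the minimal destabilizing quotient. The image of $f_*G$ in $\mathcal Hom(f_*\OO,B)$ is a quotient module which embeds in a sum of copies of $B(k)$. So $\mu_{\min}(f_*G)\geq\mu(f_*G)-k$. The Bogomolov inequality on $\PP^2$, applied to each Harder-Narasimhan factor, now bounds $\chi(G)/s(G)$.

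For general $e$, choose $j>0$ with $j\zeta$ integral. Then $je(G)$ differs from $(jr-1)\chi(G)+\chi(G(j\zeta))$ by a fixed multiple of $s(G)$. This gives the first claim. Under the further hypotheses, $\chi(G(j\zeta))$ is bounded on both sides. So the sheaves $G(j\zeta)$ have finitely many Hilbert polynomials and bounded maximal slope, and they form a bounded family by \cite[Thm~3.3.7]{HL}. \qed

\end{document}
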